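# A short proof of Gupta's theorem on the Golod property along algebra retracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\subseteq A$ be local rings with two retractions $A\to R$ whose kernels satisfy $II'=0$. Gupta proved that an $R$-module $N$ is Golod over $A$ if and only if $N$ and $I$ are Golod over $R$. We give a self-contained proof by counting dimensions in long exact sequences of Koszul homology. It uses no Massey products, spectral sequences or Cohen presentations. Both implications follow from one formula, which holds without any Golod hypothesis.

## 1. Introduction

Rings are commutative, noetherian and local, and modules are finitely generated. For a graded vector space $V$, write $[V]=\sum_i(\dim V_i)t^i$. The symbol $\preceq$ denotes coefficientwise inequality of power series.

For a ring $(R,\mathfrak m,k)$, let $K^R$ be the Koszul complex on a minimal generating set of $\mathfrak m$. For an $R$-module $M$, put
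$$
H^R(M)=H(K^R\otimes_RM),\qquad \kappa^R_M=[H^R(M)],\qquad P^R_M=[\operatorname{Tor}^R(M,k)],
$$
$$
D_R=1+t-t\kappa^R_R,\qquad \gamma^R_M=\frac{\kappa^R_M-D_RP^R_M}{1+t}\in\mathbb Z[[t]].
$$
We omit the superscript when the ring is $R$, and write $H_+$ for homology in positive degrees.

The module $M$ is *Golod* if $P_M=\kappa_M/D_R$, that is, if $\gamma_M=0$. The ring $R$ is *Golod* if $k$ is a Golod module.

**Setting.** Let $R\subseteq A$ be rings, and let $p,p'\colon A\to R$ be ring homomorphisms, possibly equal, that restrict to the identity on $R$. Assume that $I=\ker p$ and $I'=\ker p'$ satisfy $II'=0$.

**Theorem A** (Gupta [G, Theorem 1.2]). *In this setting the following hold.*

1. *$I$ is a Golod $R$-module if and only if $I'$ is.*
2. *Let $N$ be an $R$-module, viewed as an $A$-module through $p$ or $p'$, with $N\neq0$. Then $N$ is Golod over $A$ if and only if $N$ and $I$ are Golod over $R$.*
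3. *If $I\ne0$, then $A$ is a Golod ring if and only if $I$ is a Golod $R$-module.*

The conditions $N\neq0$ and $I\neq0$ make explicit the standing convention of [G] that modules are nonzero.

### Previous work

Gupta's proof is the only proof of Theorem A that I know of. It obtains ascent from Herzog's formula for Poincaré series over retracts [H] and the vanishing of products in the Koszul homology of a Golod module. Descent takes two further arguments:

- For $N$, it compares change-of-rings spectral sequences [G, Theorem 4.2].
- For $I$, it transports defining systems of Massey products into $K^A$. It then applies a characterisation of Golod modules by Massey products [G, Proposition 3.1], which rests on Golod's resolution and on Levin's theory [L2].

Burke [B] characterises Golod modules by $A_\infty$-structures. Kobayashi and Mifune [KM] characterise them, over Golod rings, by formality of the Koszul complex. We use only the numerical definition.

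### What is new

We replace the three separate arguments by the following formula.

**Theorem B.** *In the setting above, let $n$ be the minimal number of generators of the $R$-module $I$. There is a power series $\theta$ with*
$$
t^n\gamma_I\ \preceq\ \theta\ \preceq\ (1+t)^n\gamma_I
$$
*such that every $R$-module $N$, viewed as an $A$-module through $p$, satisfies*
$$
\gamma^A_N=(1+t)^n\gamma_N+t\,\theta\,P^A_N .
$$

All the series $\gamma$ have nonnegative coefficients, so this gives ascent and descent at once.

The idea is to bound products in Koszul homology rather than prove that they vanish. Lemma 1 shows that $\gamma_I$ bounds the size of $H_+(R)H(I)$. In computing $\gamma^A_N$, the series $\gamma_I$ appears with the factor $(1+t)^n$, and it is offset by a term coming from these products. For degree reasons that term is at most $((1+t)^n-t^n)\gamma_I$. Thus $t^n\gamma_I$ always survives.

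Sections 2 and 3 contain the whole proof.

## 2. Two lemmas

Write $K=K^R$. We use two standard facts about Koszul complexes.

**(K1)** The connecting map $\delta$ in Koszul homology of a short exact sequence of modules satisfies $\delta(zw)=\pm z\,\delta(w)$ for homogeneous $z\in H(R)$. This is the Leibniz rule.

**(K2)** Every cycle of positive degree in $K$ lies in $\mathfrak mK$. Indeed, each of its coefficients occurs, up to sign, in a linear relation among the minimal generators of $\mathfrak m$.

For a module $M$, take a minimal free cover
$$
0\to\Omega M\to R^b\to M\to0,
$$
with connecting map $\delta\colon H(M)\to H(\Omega M)$ of degree $-1$. Put
$$
\rho_M=[\,H_+(M)\cap\ker\delta\,].
$$

The first lemma refines Serre's inequality. The long exact sequences in its proof are a familiar tool; see for instance [CK, Section 3].

**Lemma 1.** *For every $R$-module $M$,*
$$
\kappa_M-t\kappa_{\Omega M}=bD_R+(1+t)\rho_M, \tag{1}
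$$
$$
\gamma_M\ \succeq\ [H_+(R)H(M)]\ \succeq\ 0. \tag{2}
$$

*Proof.* The image of $H(R^b)\to H(M)$ is $\ker\delta$, which has series $b+\rho_M$. By exactness,
$$
t\,[\operatorname{im}\delta]=\kappa_M-b-\rho_M,\qquad [\operatorname{coker}\delta]=b\kappa_R-b-\rho_M .
$$
Since $\kappa_{\Omega M}=[\operatorname{im}\delta]+[\operatorname{coker}\delta]$, this gives (1).

Apply (1) to $\Omega^iM$, multiply by $t^i$, and sum over $i\geq0$. The left side telescopes to $\kappa_M$, so
$$
\gamma_M=\sum_{i\ge0}t^i\rho_{\Omega^iM}.
$$
Hence the coefficient of $t^d$ in $\gamma_M$ is the sum of the dimensions of the kernels of the $d$ connecting maps
$$
H_d(M)\to H_{d-1}(\Omega M)\to\cdots\to H_0(\Omega^dM).
$$
This sum is at least the dimension of the kernel of their composite $\delta^d$.

If $z\in H_a(R)$ with $a>0$ and $w\in H_{d-a}(M)$, then $\delta^d(zw)=\pm z\,\delta^d(w)=0$, because $\delta^d(w)$ has negative degree. So the kernel of $\delta^d$ contains the degree $d$ part of $H_+(R)H(M)$. This proves (2). ∎

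The next lemma is due to Levin [L2, Theorem 1.1], and is needed only for part 3 of Theorem A. We include a direct proof. The inequality it uses goes back to Lescot [Le]; see also [KM, Theorem 2.1].

**Lemma 2.** *If $R$ has a nonzero Golod module $M$, then $R$ is a Golod ring.*

*Proof.* Let $F$ and $G$ be minimal free resolutions of $M$ and $k$, and put $C=K\otimes M$. There are quasi-isomorphisms
$$
G\otimes C\ \leftarrow\ G\otimes K\otimes F\ \to\ k\otimes K\otimes F .
$$
The last complex has zero differential, so $[H(G\otimes C)]=\kappa_kP_M$.

The quotient of $G_{\le i}\otimes C$ by $G_{<i}\otimes C$ is a sum of $\operatorname{rank}G_i$ copies of $C$, shifted by $i$. The long exact sequences therefore give $[H(G\otimes C)]\preceq P_k\kappa_M$.

As $\kappa_M=D_RP_M$, we obtain $(1+t)\gamma_kP_M\preceq0$. Since $\gamma_k\succeq0$ and $M\ne0$, this forces $\gamma_k=0$. ∎

## 3. Proofs of the theorems

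As $R$-modules, $A=R\oplus I=R\oplus I'$, so
$$
I\cong A/R\cong I'. \tag{3}
$$
Since $II'=0$, the ring $A$ acts on $I$ through $p'$, and on $I'$ through $p$. In particular, both ideals are finitely generated over $R$. Unless stated otherwise, $R$ and $N$ are $A$-modules through $p$.

### Proof of Theorem B

Put $q=(1+t)^n$. Steps 1 and 2 are preparatory computations that also occur in [H] and [G, Section 4]. The connecting map in Step 3 is also used in [G], where it is computed under the assumption that $I$ is Golod.

**Step 1: Poincaré series.** Let $F$ be a minimal $A$-free resolution of $R$, and let $G$ be a minimal $R$-free resolution of $N$. Then $F\otimes_RG$ is a minimal complex of free $A$-modules, and the maps $F\otimes_RG\to G\to N$ are quasi-isomorphisms. Hence
$$
P^A_N=uP_N,\qquad\text{where } u=P^A_R .
$$
The same holds for $p'$, with a series $u'$ in place of $u$.

The sequence $0\to I\to A\to R\to0$ now gives $u=1+tP^A_I=1+tu'P_I$. By symmetry and (3), also $u'=1+tuP_I$. Subtracting gives $(u-u')(1+tP_I)=0$, so $u=u'=1/(1-tP_I)$. Thus
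$$
(1-tP_I)P^A_N=P_N. \tag{4}
$$

**Step 2: Koszul homology.** The maximal ideal of $A$ is $\mathfrak n=\mathfrak m\oplus I$. Since $\mathfrak nI=\mathfrak mI$, we have $\mathfrak n^2=\mathfrak m^2\oplus\mathfrak mI$. So minimal generators of $\mathfrak m$, together with minimal generators $y_1,\dots,y_n$ of $I$, minimally generate $\mathfrak n$.

Therefore $K^A$ is obtained from $K\otimes_RA$ by adjoining exterior variables $Y_1,\dots,Y_n$ with $\partial Y_s=y_s\in I$. Choose $v_s\in K_1$ with $\partial v_s=p'(y_s)$. We may equally use the variables $Y_s'=Y_s-v_s$, which satisfy $\partial Y'_s\in I'$.

For $S\subseteq\{1,\dots,n\}$, let $Y_S$ and $Y'_S$ be the corresponding monomials, of degree $|S|$. Since $I$ annihilates $N$ and $I'$ annihilates $I$, we have decompositions of graded $H(R)$-modules
$$
H^A(N)=\bigoplus_S H(N)\,Y_S,\qquad H^A(I)=\bigoplus_S H(I)\,Y'_S. \tag{5}
$$
The first applies in particular to $N=R$. Thus $\kappa^A_N=q\kappa_N$, $\kappa^A_R=q\kappa_R$ and $\kappa^A_I=q\kappa_I$.

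**Step 3: the connecting map.** Let $\delta\colon H^A(R)\to H^A(I)$ be the connecting map of $0\to I\to A\to R\to0$. Put
$$
W=\bigoplus_S H_+(R)\,Y_S\subseteq H^A_+(R),\qquad \varepsilon=[\delta(W)].
$$

A class of positive degree in $\ker\delta$ is the image of a cycle of $K^A$. By (K2) for $A$, it is represented by $\sum z_SY_S$ with cycles $z_S\in\mathfrak mK$. Those $z_S$ that have degree zero are boundaries, so the class lies in $W$. Consequently
$$
\rho^A_R=[W]-t\varepsilon=q(\kappa_R-1)-t\varepsilon. \tag{6}
$$

Each $\delta(Y_S)$ has degree less than $n$, so it has no component in the summand $H(I)\,Y'_{\{1,\dots,n\}}$ of (5). By (K1),
$$
\delta(W)\subseteq\bigoplus_{|S|<n}H_+(R)H(I)\,Y'_S .
$$
Now (2) gives $0\preceq\varepsilon\preceq(q-t^n)\gamma_I$. Hence the series $\theta=q\gamma_I-\varepsilon$ satisfies
$$
t^n\gamma_I\preceq\theta\preceq q\gamma_I .
$$

**Step 4: substitution.** Apply (1) to the $A$-module $R$, whose first syzygy is $I$. Using (5), (6) and then $\kappa_I=D_RP_I+(1+t)\gamma_I$, we get
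$$
\begin{aligned}
D_A&=q\kappa_R-tq\kappa_I-(1+t)\rho^A_R\\
&=q(D_R-t\kappa_I)+t(1+t)\varepsilon\\
&=qD_R(1-tP_I)-t(1+t)\theta .
\end{aligned}
$$
Together with (4), this yields
$$
(1+t)\gamma^A_N=q\kappa_N-D_AP^A_N=q(\kappa_N-D_RP_N)+t(1+t)\theta P^A_N .
$$
Dividing by $1+t$ proves Theorem B. ∎

### Proof of Theorem A

Part 1 follows from (3).

For part 2, we may assume by symmetry that $A$ acts on $N$ through $p$. By (2), both summands in
$$
\gamma^A_N=(1+t)^n\gamma_N+t\theta P^A_N
$$
have nonnegative coefficients. Since $P^A_N\neq0$, we have $\gamma^A_N=0$ if and only if $\gamma_N=0$ and $\theta=0$. By the bounds on $\theta$, the condition $\theta=0$ is equivalent to $\gamma_I=0$.

For part 3, take $N=k$ in part 2. Then $A$ is Golod if and only if $R$ is a Golod ring and $I$ is a Golod $R$-module. When $I\ne0$, the second condition implies the first by Lemma 2. ∎

## 4. Complements

Nothing in this section is needed for Theorems A and B.

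**Sharpness.** Both bounds on $\theta$ are attained with $\gamma_I\neq0$.

- Let $R=k[x]/(x^2)$ and $A=R[y]/(y^2)$. Then $n=1$, $\gamma_I=t$ and $D_A=1-2t^2-t^3$. Step 4 gives $\theta=t^2=t^n\gamma_I$.
- Let $R$ be any ring that is not Golod, and let $A=R\ltimes k$. Then $H_+(R)H(k)=0$ by (K2). So $\varepsilon=0$ and $\theta=(1+t)\gamma_I$.

**Large homomorphisms.** A surjection of local rings $f\colon A\to R$ is *large* if $\operatorname{Tor}^A(k,k)\to\operatorname{Tor}^R(k,k)$ is surjective. Every retraction is large. Gupta deduces the next result from Theorem A and the theory of homotopy Lie algebras. It also follows from the proof of Lemma 1.

**Proposition** ([G, Theorem 1.5]). *If $f\colon A\to R$ is large and an $R$-module $M$ is Golod over $A$, then $M$ is Golod over $R$.*

*Proof.* We use two properties of large homomorphisms from [L1, Theorem 1.1]: one has $P^A_M=P^A_RP_M$, and the map $\operatorname{Tor}^A(R,k)\to\operatorname{Tor}^A(k,k)$ is injective.

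Minimally generate the maximal ideal of $A$ by lifts of minimal generators of $\mathfrak m$ together with elements $y_1,\dots,y_n\in\ker f$. Put $q=(1+t)^n$. The first decomposition in (5) holds, as graded vector spaces, for every $R$-module. Define $W\subseteq H^A(R)$ as in Step 3. By (K2), $W$ maps to zero in $H^A(k)$.

The maps
$$
\delta^d\colon H^A_d(L)\to H^A_0(\Omega^dL)=\operatorname{Tor}^A_d(L,k)
$$
are natural in the $A$-module $L$. By the injectivity above, they annihilate $W$. The proof of (2) therefore gives $\gamma^A_R\succeq[W]=q(\kappa_R-1)$. Hence
$$
D_AP^A_R=q\kappa_R-(1+t)\gamma^A_R\preceq qD_R,
$$
and so
$$
(1+t)\gamma^A_M=q\kappa_M-D_AP^A_RP_M\ \succeq\ q(1+t)\gamma_M\ \succeq\ 0 .
$$
Thus $\gamma^A_M=0$ implies $\gamma_M=0$. ∎
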